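\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2019}
\usepackage{xspace}

\title{Short proofs on approximating independent sets in hereditary classes}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Short proofs on approximating independent sets in hereditary classes}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{Maximum Independent Set, inapproximability, girth, substitution}
\nolinenumbers
\hideLIPIcs

\newcommand{\mis}{\textsc{MIS}\xspace}
\theoremstyle{plain}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\maketitle

\begin{abstract}
Bonnet, Thomass\'e, Tran and Watrigant proved that, unless NP $\subseteq$ BPP, \textsc{Maximum Independent Set} has no $n^{1/4-\varepsilon}$-approximation in triangle-free graphs and no $n^{1/(2\gamma-2)-\varepsilon}$-approximation in graphs of girth $\gamma$. We give short elementary proofs of stronger statements. In the triangle-free case, our reduction is explicit and rests on the fact that two lines meet at most once. It rules out the ratio $n^{1/3-\varepsilon}$ assuming only P $\neq$ NP. For arbitrary girth, we recover the best known exponent $1/(\gamma-2)$, due to Bonnet, with a direct computation in place of the algorithmic local lemma. We also give a short proof that the graphs $H$ whose exclusion allows an $n^{1-\Omega(1)}$-approximation are closed under substitution.
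\end{abstract}

\section{Introduction}\label{sec:intro}

The \textsc{Maximum Independent Set} problem (\mis) asks for a largest set of vertices spanning no edge. In general graphs, an efficient algorithm can hardly guarantee more than a single vertex does. Writing $\alpha$ for the optimum, the precise statement is as follows.

\begin{theorem}[\cite{Hastad,Zuckerman}]\label{thm:general}
For every $\eta \in (0,1/2)$, it is NP-hard to tell the $N$-vertex graphs $F$ with $\alpha(F) \geqslant N^{1-\eta}$ from those with $\alpha(F) \leqslant N^{\eta}$.
\end{theorem}

Motivated by the Erd\H{o}s-Hajnal conjecture, Bonnet, Thomass\'e, Tran and Watrigant~\cite{BTTW} asked how much of this hardness remains once an induced subgraph is forbidden. In their terminology, $H$ has the \emph{improved approximation property} if, for some $\varepsilon>0$, \mis has a randomized $n^{1-\varepsilon}$-approximation in $H$-free graphs. They conjectured that all graphs have this property, and proved that it is preserved by substitution. In the other direction, they showed that a polynomial loss can be unavoidable in a proper hereditary class. This last result is our main subject.

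\begin{theorem}[\cite{BTTW}]\label{thm:BTTW}
Let $\varepsilon>0$ and $\gamma \geqslant 4$. Unless NP $\subseteq$ BPP, \mis has
\begin{itemize}
\item no $n^{\frac14-\varepsilon}$-approximation in triangle-free graphs, and
\item no $n^{\frac{1}{2\gamma-2}-\varepsilon}$-approximation in graphs of girth at least $\gamma$.
\end{itemize}
\end{theorem}

Their reduction blows up each vertex of a hard instance, samples the edges, and deletes the vertices of short cycles. For triangle-free graphs this gives the exponent $1/6$. To reach $1/4$, they appeal to an adaptation of Erd\H{o}s's lower bound on the Ramsey number $R(3,k)$~\cite{Erdos61}. They leave open whether the reductions can be derandomized.

Recently Bonnet~\cite{Bonnet26} raised the exponent to $1/(\gamma-2)$, which is optimal for $\gamma=4$, and extended the result to other forbidden subgraphs. His proof is the simplest earlier one that we know. It removes the short cycles from the sampled blow-up by resampling. The running time is bounded by the theorem of Moser and Tardos~\cite{MT}, and the output is analyzed with a theorem of Haeupler, Saha and Srinivasan~\cite{HSS} and the Motzkin-Straus inequality.

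\paragraph*{Results and organization of the paper.}

In \cref{sec:substitution} we reprove the substitution theorem. As in~\cite{BTTW}, we use random sampling and the sets of candidates that go back to Alon, Pach and Solymosi~\cite{APS}. By measuring these sets against an optimum solution, we dispense with the iterated decomposition of~\cite{BTTW} and obtain a better ratio.

\Cref{sec:cycles} can be read on its own, and proves both items of \cref{thm:BTTW} with larger exponents. In \cref{sec:triangle} we show that $n^{1/3-\varepsilon}$-approximating \mis in triangle-free graphs is NP-hard. The proof uses no probability. We start from the Ramsey graphs on point-line incidences of Codenotti, Pudl\'ak and Resta~\cite{CPR} (see also~\cite{KPR,ST}), and adapt the count of their independent sets found in~\cite{ST}. The new step is to lay a copy of the hard instance along every line, which turns the Ramsey construction into a reduction. As far as we know, hardness within a polynomial factor in triangle-free graphs had not been obtained from P $\neq$ NP.

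In \cref{sec:girth} we obtain Bonnet's exponent $1/(\gamma-2)$ for every $\gamma\geqslant4$. We keep the sampled blow-up of~\cite{BTTW}, and end as in~\cite{Bonnet26} with an edge count and a union bound. In between, we just delete all the edges of a short cycle as long as there is one. This rule is due to Krivelevich~\cite{Krivelevich}, who analyzed it with large deviation inequalities. We use instead a single sum over the possible sets of deleted cycles, in the spirit of the Erd\H{o}s-Tetali inequality~\cite{ET}. These few lines replace both results on resampling.

Besides \cref{thm:general}, our proofs rely only on Bertrand's postulate and Tur\'an's theorem.

\paragraph*{Notations and definitions.}

Graphs are finite and simple, $[s]$ stands for $\{1,\dots,s\}$, and logarithms are in base $2$. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. It has \emph{girth at least $\gamma$} if it has no cycle of length less than $\gamma$. A \emph{$\rho$-approximation} is a polynomial-time algorithm that finds an independent set of size at least $\alpha(G)/\rho$ in its $n$-vertex input $G$. A randomized one has to do so \emph{with high probability}, meaning with probability $1-o(1)$. We use Tur\'an's theorem~\cite{Turan} in the following form: a $k$-vertex graph with no independent set of size more than $a$ has at least $\frac k2(\frac ka-1)$ edges.

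\section{The substitution operation}\label{sec:substitution}

To \emph{substitute} $H_2$ at a vertex $v_0$ of $H_1$ is to replace $v_0$ by a copy of $H_2$, all of whose vertices are joined to the former neighbors of $v_0$. We may assume that $H_1$ has at least two vertices, as otherwise the result is $H_2$.

\begin{theorem}\label{thm:substitution}
Let $H$ be obtained by substituting $H_2$ at a vertex $v_0$ of $H_1$, and let $h:=|V(H_1)|\geqslant2$. Suppose that, for $i=1,2$, \mis has a randomized $n^{1-\varepsilon_i}$-approximation $\mathcal A_i$ in $H_i$-free graphs, where $0<\varepsilon_i\leqslant1$. Then it has a randomized $2^hn^{1-\delta}$-approximation in $H$-free graphs, where
\[\delta:=\frac{\varepsilon_1\varepsilon_2}{h-1+\varepsilon_1}.\]
In particular, $H$ has the improved approximation property.
\end{theorem}

The constant obtained in~\cite{BTTW} is less than $\varepsilon_1\varepsilon_2/(4h)$. The idea here is that either some set of candidates for $v_0$ holds a good share of an optimum solution, or a small random sample can be made $H_1$-free at little cost to that solution.

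\begin{proof}
Let $G$ be an $H$-free graph on $n$ vertices. By solving instances of bounded size exactly and keeping the best of $n$ runs, we may assume that each call to $\mathcal A_i$ fails with probability at most $2^{-n}$.

For a map $\varphi\colon V(H_1)\setminus\{v_0\}\to V(G)$, let $X_\varphi$ be the set of vertices $x$ such that $v_0\mapsto x$ extends $\varphi$ to an isomorphism from $H_1$ to an induced subgraph of $G$. Then $G[X_\varphi]$ is $H_2$-free, since an induced $H_2$ in it would form an induced $H$ with the image of $\varphi$. For $Y\subseteq V(G)$, let $Y^*$ be obtained from $Y$ by removing $X_\varphi$ for every $\varphi$ with image in $Y$. Then $G[Y^*]$ is $H_1$-free, since each induced $H_1$ in $G[Y]$ has lost its copy of $v_0$.

\medskip
\textbf{Algorithm.}
Let $m:=\lceil n^{\delta/\varepsilon_1}\rceil\leqslant n$. Run $\mathcal A_2$ on $G[X_\varphi]$ for each of the $n^{h-1}$ maps $\varphi$. Run $\mathcal A_1$ on $G[Y^*]$ for $n^2$ sets $Y$ of size $m$, drawn uniformly and independently. Return the largest independent set found.

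\medskip
\textbf{Analysis.}
Let $I$ be a maximum independent set of $G$. If $|X_\varphi\cap I|\geqslant |I|/(2m^{h-1})$ for some $\varphi$, then $\mathcal A_2$ finds an independent set of size at least
\[\frac{|I|}{2m^{h-1}n^{1-\varepsilon_2}}\geqslant\frac{|I|}{2^hn^{1-\delta}},\]
because $m\leqslant2n^{\delta/\varepsilon_1}$ and $(h-1)\delta/\varepsilon_1=\varepsilon_2-\delta$.

Otherwise, there are at most $n^{h-1}|I|/(2m^{h-1})$ pairs $(\varphi,x)$ with $x\in X_\varphi\cap I$. The $h$ vertices of such a pair all lie in $Y$ with probability at most $(m/n)^h$. Hence
\[\mathbb E\,|Y^*\cap I|\geqslant\frac{m|I|}{n}-\frac{n^{h-1}|I|}{2m^{h-1}}\left(\frac mn\right)^h=\frac{m|I|}{2n}.\]
As $|Y^*\cap I|\leqslant m$, the event $|Y^*\cap I|\geqslant m|I|/(4n)$ has probability at least $|I|/(4n)\geqslant1/(4n)$. With high probability it occurs for one of our $n^2$ sets. On that set, $\mathcal A_1$ finds an independent set of size at least $m^{\varepsilon_1}|I|/(4n)\geqslant|I|/(2^hn^{1-\delta})$.

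For the last assertion, note that $2^hn^{1-\delta}\leqslant n^{1-\delta/2}$ except on instances of bounded size.
\end{proof}

\section{Hardness without short cycles}\label{sec:cycles}

Both of our reductions turn an $N$-vertex graph $F$ into a graph $G$ on $n=sN$ vertices, for some positive integer $s$, such that
\begin{equation}\label{eq:goal}
s\,\alpha(F)\leqslant\alpha(G)\leqslant2s\,\alpha(F).
\end{equation}
The resulting hardness depends only on the size of $G$.

\begin{observation}\label{obs:gap}
Let $r\geqslant2$ and $\varepsilon>0$. Suppose that from any $F$ one can compute, in polynomial time, a graph $G$ in a class $\mathcal G$ with $n\leqslant N^{r+o(1)}$ that satisfies~\eqref{eq:goal}. Then it is NP-hard to $n^{1/r-\varepsilon}$-approximate \mis in $\mathcal G$. If the computation is randomized and~\eqref{eq:goal} holds with high probability, then such an approximation, even a randomized one, implies NP $\subseteq$ BPP.
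\end{observation}

\begin{proof}
We may assume that $\varepsilon\leqslant1/r$ and that $N$ is large. With $\eta:=\varepsilon/3$, the two cases of \cref{thm:general} give respectively
\[\alpha(G)\geqslant nN^{-\eta}\geqslant n^{1-\eta}
\qquad\text{and}\qquad
\alpha(G)\leqslant2nN^{\eta-1}\leqslant n^{1-\frac{1-\eta}{r}+o(1)}\leqslant n^{1-\frac1r+\eta}.\]
The two bounds differ by a factor $n^{1/r-2\eta}>n^{1/r-\varepsilon}$, so the approximation separates the cases.
\end{proof}

\subsection{Triangle-free graphs}\label{sec:triangle}

The next theorem strengthens the first item of \cref{thm:BTTW}, in both the exponent and the complexity assumption.

\begin{theorem}\label{thm:triangle}
For every $\varepsilon>0$, it is NP-hard to $n^{\frac13-\varepsilon}$-approximate \mis in triangle-free graphs.
\end{theorem}

\begin{proof}
\textbf{Reduction.}
Let $V(F)=\{0,\dots,N-1\}$. By Bertrand's postulate there is a prime $q$ with $N\leqslant q\leqslant2N$, and we view $V(F)$ as a subset of $\mathbb F_q$. Let $L$ be the set of the $q^2$ \emph{lines}, that is, of the maps $x\mapsto ax+b$ on $\mathbb F_q$. Two distinct lines agree on at most one element. The graph $G$ has vertex set $V(F)\times L$, and its edges are the pairs $(u,\ell)(v,\ell')$ such that
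\[u<v,\qquad uv\in E(F),\qquad \ell\neq\ell',\qquad \ell(v)=\ell'(v).\]

\textbf{$G$ is triangle-free.}
A triangle would have the form $(u,\ell_1),(v,\ell_2),(w,\ell_3)$ with $u<v<w$. Then $\ell_1(v)=\ell_2(v)$ and $\ell_1(w)=\ell_3(w)=\ell_2(w)$. So the distinct lines $\ell_1$ and $\ell_2$ would agree twice.

\medskip
\textbf{$G$ satisfies~\eqref{eq:goal} with $s=q^2$.}
If $I$ is independent in $F$, then $I\times L$ is independent in $G$. Conversely, let $S$ be independent in $G$. Call $(v,\ell)\in S$ \emph{lonely} if no other $(v,\ell')\in S$ has $\ell'(v)=\ell(v)$. A lonely vertex is determined by the point $(v,\ell(v))\in\mathbb F_q^2$, so at most $q^2$ vertices are lonely.

Now fix a line $\ell$, and let $(u,\ell),(v,\ell)\in S$ be two non-lonely vertices with $u<v$. There is $(v,\ell')\in S$ with $\ell'\neq\ell$ and $\ell'(v)=\ell(v)$. As it is not adjacent to $(u,\ell)$, we have $uv\notin E(F)$. Thus each line accounts for at most $\alpha(F)$ non-lonely vertices of $S$, and
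\[|S|\leqslant q^2+q^2\alpha(F)\leqslant2q^2\alpha(F).\]
Since $n=q^2N\leqslant4N^3$, Observation~\ref{obs:gap} applies with $r=3$.
\end{proof}

\subsection{Graphs of arbitrary girth}\label{sec:girth}

We turn to the second item of \cref{thm:BTTW}, which we prove in the stronger form obtained by Bonnet. The case $\gamma=4$ gives the exponent $1/2$ for triangle-free graphs. To have girth exactly $\gamma$, one can add a disjoint cycle of that length, which changes $n$ and $\alpha$ by constants.

\begin{theorem}[\cite{Bonnet26}]\label{thm:girth}
Let $\varepsilon>0$ and $\gamma\geqslant4$. Unless NP $\subseteq$ BPP, \mis has no $n^{\frac1{\gamma-2}-\varepsilon}$-approximation in graphs of girth at least $\gamma$.
\end{theorem}

\begin{proof}
\textbf{Reduction.}
Given $F$ on $N\geqslant2$ vertices, set
\[r:=\gamma-2,\qquad d:=N\lceil\log N\rceil^2,\qquad n:=d^r,\qquad s:=n/N,\]
and let $p$ be the power of $1/2$ with $\frac d{16n}<p\leqslant\frac d{8n}$. Let $B$ be the graph on $V(F)\times[s]$ in which $(u,i)$ and $(v,j)$ are adjacent when $uv\in E(F)$. We regard cycles as sets of edges, and call them \emph{short} if their length is less than $\gamma$.
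\begin{enumerate}
\item Keep each edge of $B$ independently with probability $p$. Let $R$ be the set of edges kept.
\item While the current graph has a short cycle, pick one and delete all of its edges.
\end{enumerate}
This takes polynomial time, and leaves a spanning subgraph $G$ of $B$ of girth at least $\gamma$.

\begin{lemma}\label{lem:survive}
For every $T\subseteq E(B)$, we have $\mathbb P(T\cap E(G)=\emptyset)\leqslant e^{-p|T|/2}$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of short cycles of $B$ that meet $T$. If $T\cap E(G)=\emptyset$, then the cycles of $\mathcal C$ picked in the second step form an edge-disjoint family $\mathcal D$, possibly empty, whose union $U$ satisfies
\[U\subseteq R\qquad\text{and}\qquad(T\setminus U)\cap R=\emptyset.\]
For a fixed edge-disjoint family $\mathcal D$, these two conditions hold with probability
\[p^{|U|}(1-p)^{|T\setminus U|}\leqslant(1-p)^{|T|}(2p)^{|U|}\leqslant e^{-p|T|}\prod_{C\in\mathcal D}(2p)^{|C|},\]
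where we used $1-p\geqslant1/2$. Summing the last expression over all $\mathcal D\subseteq\mathcal C$ gives
\[\mathbb P(T\cap E(G)=\emptyset)\leqslant e^{-p|T|}\prod_{C\in\mathcal C}\left(1+(2p)^{|C|}\right)\leqslant\exp\Big(-p|T|+\sum_{C\in\mathcal C}(2p)^{|C|}\Big).\]
An edge lies on at most $n^{j-1}$ cycles of length $j+1$. Since $2pn\leqslant d/4$ and $n=d^r$,
\[\sum_{C\in\mathcal C}(2p)^{|C|}\leqslant2p|T|\sum_{j=2}^{r}\frac{(2pn)^j}{n}\leqslant2p|T|\sum_{j\geqslant2}4^{-j}\leqslant\frac{p|T|}2.\qedhere\]
\end{proof}

\textbf{$G$ satisfies~\eqref{eq:goal} with high probability.}
If $I$ is independent in $F$, then $I\times[s]$ is independent in $G$. For the upper bound, fix a set $S$ of $k:=2s\,\alpha(F)$ vertices. In $B[S]$, turn each set $S\cap(\{v\}\times[s])$ into a clique. This adds at most $k(s-1)/2$ edges. The new graph has no independent set of size more than $\alpha(F)$, so it has at least $k(2s-1)/2$ edges by Tur\'an's theorem. Hence $B[S]$ has at least $ks/2$ edges.

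By Lemma~\ref{lem:survive}, the set $S$ is independent in $G$ with probability at most $e^{-pks/4}$. There are at most $n^k$ choices for $S$, so
\[\mathbb P(\alpha(G)\geqslant k)\leqslant\left(ne^{-ps/4}\right)^k=o(1),\]
because $ps>d/(16N)\geqslant(\log N)^2/16$ while $n=N^{r+o(1)}$. Observation~\ref{obs:gap} completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Triangle-free graphs admit a $\sqrt n$-approximation~\cite{BTTW}, so one may ask whether the exponent $1/3$ of \cref{thm:triangle} can be raised to $1/2$ without randomness. There is an obstacle to doing so through~\eqref{eq:goal}. Applied to a complete graph, a deterministic reduction with $n\leqslant N^{r+o(1)}$ builds triangle-free graphs with independence number at most $n^{1-1/r+o(1)}$. Any $r<3$ would beat the bound $O(n^{2/3})$ of~\cite{Alon,CPR}, which is the best that we know for an explicit construction.

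For $\gamma\geqslant5$, two questions remain. The first is to derandomize \cref{thm:girth}, even with a smaller exponent. The second is to close the gap between $1/(\gamma-2)$ and the exponent, about $2/\gamma$, achieved by the algorithms of~\cite{MS,Murphy}.

\end{document}
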